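\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dt}[1]{\partial_{x'}^{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Higher order boundary regularity]{Higher order boundary regularity for nonlocal operators with kernels of variable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\phi(-\Delta)u=f$ in $\Omega$ and vanish outside $\Omega$, where $\phi$ is an arbitrary unbounded Bernstein function, and let $V$ be the renewal function. We prove Schauder estimates of every order for $u/V(d_\Omega)$. If $\Omega$ is $C^{k+1,\alpha}$, then $k$ tangential derivatives of this quotient are $C^\alpha$ up to the boundary, with a constant independent of $\phi$. No scaling condition is assumed. For smooth data we obtain a complete boundary expansion and determine the regularity in the normal direction. The quotient is always Lipschitz. It is $C^1$ for all smooth $f$ if and only if $\phi$ is regularly varying, and $C^\infty$ for all smooth $f$ if and only if $\phi$ has an asymptotic expansion in powers $\lambda^{s-j}$. The estimates and the expansion also hold for anisotropic L\'evy operators.
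\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the exterior Dirichlet problem
\begin{equation}\label{e:pde}
\begin{cases}
\phi(-\Delta)u=f &\text{in } \Omega,\\
u=0 &\text{in } \R^n\setminus\Omega,
\end{cases}
\end{equation}
where $n\ge2$, $\Omega$ is a bounded open set and $\phi$ is a Bernstein function. Near the boundary, solutions decay like $V(d_\Omega)$, where $V$ is the renewal function and $d_\Omega$ is the distance to $\Omega^c$. Under a weak scaling condition on $\phi$ and a condition on the tail of the kernel, Kim, Kim, Lee and Lee \cite{KKLL} proved that $u/V(d_\Omega)$ is H\"older continuous with some exponent in $C^{1,1}$ sets. They left boundary regularity of higher order open. We determine how smooth this quotient is, for every unbounded $\phi$.

\subsection{Probabilistic point of view}

By a Bernstein function we mean the Laplace exponent of a subordinator,
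\[
\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\mu(ds).
\]
The operator $-\phi(-\Delta)$ generates Brownian motion time changed by this subordinator. For bounded $f$, the solution of \eqref{e:pde} is the expected integral of $f$ along the path up to its exit from $\Omega$.

The function $V$ is the renewal function of the ladder height process of one coordinate; see Section \ref{s:levy}. It is nondecreasing and subadditive, and $V(r)\asymp\phi(r^{-2})^{-1/2}$. It is a multiple of $r^s$ when $\phi(\lambda)=\lambda^s$. It decays only like $|\log r|^{-1/2}$ when $\phi(\lambda)=\log(1+\lambda)$. In general its order may oscillate between $0$ and $1$ as $r\to0$.

\subsection{Analytic point of view}

We work with weak solutions: $u\in L^2(\R^n)$ vanishes a.e.\ outside $\Omega$, $\int\phi(|\xi|^2)|\hat u|^2d\xi<\infty$, and the equation holds in $\Omega$ in the sense of distributions.

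The symbol $\phi(|\xi|^2)$ need not have a homogeneous principal part, so there is no transmission condition to appeal to. The one regularity property shared by all these symbols is
\begin{equation}\label{e:bern}
\lambda^j|\phi^{(j)}(\lambda)|\le j!\,\phi(\lambda),
\end{equation}
which follows from $x^je^{-x}\le j!(1-e^{-x})$ for $j\ge1$. We show that it suffices for a boundary theory of all orders.

\subsection{History}

For the fractional Laplacian, the H\"older continuity of $u/d_\Omega^s$ is due to Ros-Oton and Serra \cite{RS}. Building on work of Vishik, Eskin \cite{Esk} and H\"ormander, Grubb \cite{Gru} proved that $u/d_\Omega^s$ is smooth for smooth data. Her result covers classical elliptic pseudodifferential operators with even symbols. Abatangelo and Ros-Oton \cite{AR} treated smooth homogeneous kernels in sets of finite smoothness. Apart from some exceptional values of $\beta>s$, they showed that $\Omega\in C^{\beta+1}$ and $f\in C^{\beta-s}$ give $u/d^s\in C^\beta$, where $d$ is a regularized distance. See also Abels and Grubb \cite{AG}.

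For kernels that are not homogeneous, the renewal function was used as a barrier in \cite{KSV,BGR}, and the regularity of $u/V(d_\Omega)$ was studied in \cite{KKLL}. Ros-Oton and Weidner \cite{RW} obtained $C^s$ regularity and a one-term boundary expansion for all symmetric kernels comparable to $|y|^{-n-2s}$. Grube and Ros-Oton \cite{GR} extended this to all symmetric L\'evy symbols comparable to $|\xi|^{2s}$, using a Wiener--Hopf factorization on the line. Chen, Chen and Hauer \cite{CCH} found the optimal modulus of continuity of the boundary quotient for the symbol $|\xi|^{2s}\log|\xi|^2$. The papers \cite{RW,GR} allow rougher kernels than we do. All of these results, however, concern the first term of the boundary expansion and H\"older exponents below one. We know of no result of higher order for a general class of non-classical symbols.

\subsection{Notation}

We write $x=(x',x_n)$, $D=-i\nabla$, $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The inverse Fourier transform is $\check g$. The last variable is often called $t$, with dual variable $\tau$, and $\1_+$ is the indicator of $\{t>0\}$.

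Fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. We use it in every dimension. Put $\varphi_0=\chi$ and $\varphi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$. Put also $\tilde\varphi_j=\sum_{|i-j|\le1}\varphi_i$ and $\Delta_j=\varphi_j(D)$. The corresponding operators in $t$ alone and in $x'$ alone are $\Delta_j^t$ and $\Delta_j'$, and $S_j'=\sum_{i\le j}\Delta_i'$.

For $\omega\in\{V,1,1/V\}$ and $\sigma\in\R$, the generalized H\"older--Zygmund space with modulus $r^\sigma\omega(r)$ has the norm
\[
\|g\|_{\Lambda^\sigma_\omega}=\sup_{j\ge0}\frac{2^{j\sigma}\|\Delta_jg\|_\infty}{\omega(2^{-j})}.
\]
The space $\Lambda^\sigma_\omega(\Omega)$ consists of the restrictions to $\Omega$, with the quotient norm. We also use
\[
\|g\|_{C^V}=\|g\|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{V(|x-y|)}.
\]

A \emph{boundary chart} is an orthonormal coordinate system centered at a point of $\partial\Omega$ in which $\Omega$ is locally $\{x_n>h(x')\}$, with $\nabla h(0)=0$. The inward unit normal is $\nu$. For smooth $\Omega$, $H=-\Delta d_\Omega|_{\partial\Omega}$ is the sum of the principal curvatures. For a function $R(y,t)$ with parameter $y$, we write $R=O_*(\varpi(t))$ if $|\partial_y^\gamma(t\partial_t)^lR|\le C_{\gamma,l}\,\varpi(t)$ for all $\gamma,l$ and all small $t>0$.

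\subsection{Main theorems}

In the three theorems below, $\phi$ is any unbounded Bernstein function, normalized by $\phi(1)=1$.

\begin{theorem}[Schauder estimates up to the boundary]\label{t:A}
Let $k\ge0$ be an integer, $0<\alpha<1$, and let $\Omega$ be a bounded $C^{k+1,\alpha}$ open set. If $f\in\Lambda^{k+\alpha}_{1/V}(\Omega)$, then the solution $u$ of \eqref{e:pde} and the quotient $q=u/V(d_\Omega)$ satisfy
\[
\|u\|_{C^V(\R^n)}+\|q\|_{C^\alpha(\overline\Omega)}+\|q\|_{C^{k,\alpha}(\partial\Omega)}\le C\|f\|_{\Lambda^{k+\alpha}_{1/V}(\Omega)}.
\]
Moreover, in every boundary chart,
\[
\sum_{|\gamma|\le k}\big\|\dt{\gamma}\big[q(x',h(x')+t)\big]\big\|_{C^\alpha(\{|x'|<r_0,\ 0<t<r_0\})}\le C\|f\|_{\Lambda^{k+\alpha}_{1/V}(\Omega)}.
\]
The constants $C,r_0>0$ depend only on $n,k,\alpha$ and $\Omega$. In particular they do not depend on $\phi$.
\end{theorem}

The space $\Lambda^{k+\alpha}_{1/V}(\Omega)$ contains $C^{k,\alpha}(\overline\Omega)$, uniformly in $\phi$. For $\phi(\lambda)=\lambda^s$ it is the H\"older--Zygmund space of order $k+\alpha-s$. Thus the assumptions on $\Omega$ and $f$ are those of \cite{AR}, and for $s=1$ they are those of the classical Schauder theory. If $V(r)\le Cr^\alpha$ for $r\le1$, then $L^\infty\subset\Lambda^\alpha_{1/V}$. So the case $k=0$ contains the estimates of \cite{KKLL} for $\phi(-\Delta)$, with $\alpha$ equal to the lower scaling index of $\phi$.

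The second theorem describes $u$ to all orders. Let $\bar V(t)=\int_0^tV(r)\,dr$.

\begin{theorem}[Boundary expansion]\label{t:B}
There are finite sets $\cV_1,\cV_2,\dots$ of functions on $(0,1)$, depending only on $\phi$ and $n$, with the following properties. Each $w\in\cV_j$ is $O_*(t^{j-\eps}V(t))$ for every $\eps>0$. If $\Omega$ is a bounded $C^\infty$ open set and $f\in C^\infty(\overline\Omega)$, then there are $a,a_{j,w}\in C^\infty(\partial\Omega)$ such that, for all $N\ge1$ and $\eps>0$,
\[
u(y+t\nu(y))=a(y)V(t)+\sum_{j=1}^{N-1}\sum_{w\in\cV_j}a_{j,w}(y)\,w(t)+O_*\big(t^{N-\eps}V(t)\big),\qquad y\in\partial\Omega.
\]
The first terms are explicit: for some $b\in C^\infty(\partial\Omega)$,
\begin{equation}\label{e:two}
u(y+t\nu(y))=a(y)\Big(1+\frac{H(y)}2\,t\Big)V(t)+b(y)\bar V(t)+O_*\big(t^{2-\eps}V(t)\big).
\end{equation}
\end{theorem}

The third theorem shows that normal derivatives cannot be included in Theorem \ref{t:A}. It also gives a converse to Grubb's theorem for these operators.

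\begin{theorem}[Regularity in the normal direction]\label{t:C}
Let $\Omega$ be any nonempty bounded $C^\infty$ open set, and let $q=u/V(d_\Omega)$.
\begin{enumerate}
\item[(a)] For every $f\in C^\infty(\overline\Omega)$, $q$ is Lipschitz on $\overline\Omega$.
\item[(b)] $q$ is $C^1$ up to $\partial\Omega$ near the boundary for every $f\in C^\infty(\overline\Omega)$ if and only if $\phi$ is regularly varying at infinity.
\item[(c)] $q$ is $C^\infty$ up to $\partial\Omega$ near the boundary for every $f\in C^\infty(\overline\Omega)$ if and only if $\phi$ has an asymptotic expansion
\[
\phi(\lambda)\sim\lambda^s\sum_{j\ge0}c_j\lambda^{-j}\qquad(\lambda\to\infty),\quad\text{with } s>0,\ c_0>0.
\]
\end{enumerate}
\end{theorem}

For example, the quotient is $C^1$ but in general not smooth for
\[
\lambda^{s_1}+\lambda^{s_2}\ \ (0<s_1<s_2\le1),\qquad (1+\lambda)^s-1\ \ (0<s<1),\qquad \log(1+\lambda).
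\]
For $0<s<1$, the function $\phi(\lambda)=\sum_{j\in\mathbb Z}2^{js}\lambda/(\lambda+2^j)$ satisfies $\phi(2\lambda)=2^s\phi(\lambda)$. It has poles, so it is not a power, and hence it is not regularly varying. It satisfies the hypotheses of \cite{KKLL}, and its quotient is in general not $C^1$.

In Section \ref{s:prelim} we state Theorems \ref{t:A} and \ref{t:B} for anisotropic operators and factor the symbol one dyadic scale at a time. In Section \ref{s:smooth} we prove Theorems \ref{t:B} and \ref{t:C}, adapting the method of conormal distributions \cite{Esk,Hor} to symbols with no homogeneous part. In Section \ref{s:schauder} we prove Theorem \ref{t:A}. There we split $u$ into a one-dimensional boundary profile and a smoother remainder, and freeze the operator at each point and scale. The splitting uses Bony's paraproduct \cite{Bon} with one-sided kernels as in Rychkov \cite{Ryc}. No barrier or Harnack inequality is used.

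\section{Preliminaries}\label{s:prelim}

\subsection{L\'evy processes}\label{s:levy}

Let $X$ be a symmetric L\'evy process in $\R^n$ with characteristic exponent $\psi$. From now on we assume that $\psi$ is unbounded, that $\max_{|\xi|=1}\psi=1$, and that $\psi$ is smooth outside the origin with
\begin{equation}\label{e:A}
|\partial^\gamma\psi(\xi)|\le C_\gamma|\xi|^{-|\gamma|}\psi(\xi)\qquad\text{for all }\gamma\text{ and }\xi\ne0.
\end{equation}
These assumptions are preserved, up to normalization, by rotations and dilations.

By \eqref{e:bern}, $\psi(\xi)=\phi(|\xi|^2)$ satisfies \eqref{e:A} with $C_\gamma$ depending only on $n$ and $\gamma$. The bound \eqref{e:A} also holds for every pure jump process with an even kernel such that $|\partial^\gamma J(y)|\le C_\gamma'|y|^{-|\gamma|}J(y)$. To see this, cut $J$ smoothly into dyadic pieces. A piece of mass $M$ at scale $r$ contributes at most $CM(1\wedge r^2|\xi|^2)$ to $|\xi|^{|\gamma|}|\partial^\gamma\psi|$, and at least $cM(1\wedge r^2|\xi|^2)$ to $\psi$.

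For $e\ne0$, let $V_e$ be the renewal function of the ladder height process of $X\cdot e$. It vanishes on $(-\infty,0)$ and is given by
\begin{equation}\label{e:kappa}
\int_0^\infty e^{-zt}V_e(t)\,dt=\frac1{z\kappa_e(z)},\qquad
\kappa_e(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\log\psi(\tau e)}{z^2+\tau^2}\,d\tau\Big).
\end{equation}
In particular $V_{\lambda e}(t)=V_e(t/\lambda)$. The function $V_e$ is nondecreasing and subadditive, and $V_e(r)^{-2}\asymp\sup_{\tau\le1/r}\psi(\tau e)$ with absolute constants \cite[Section 2.2 and Proposition 2.4]{BGR}.

By the L\'evy--Khintchine formula, this supremum is at most a constant times the mean of $\psi(\tau e)$ over $1/r<\tau<2/r$. By \eqref{e:A}, the values of $\psi$ on a dyadic annulus are comparable. Let $V=V_e$ for one fixed unit vector $e$, and let $\bA=\{1/2\le|e|\le2\}$. Then
\[
V_e(r)\asymp V(r)\asymp\psi(\xi)^{-1/2}\qquad\text{for }e\in\bA,\ |\xi|=1/r.
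\]
We put $m_j=1/V(2^{-j})$ and use the following constantly:
\begin{equation}\label{e:m}
m_0\asymp1,\qquad m_j\le m_{j+1}\le2m_j,\qquad V(\lambda r)\le(1+\lambda)V(r).
\end{equation}

We consider the problem
\begin{equation}\label{e:pde1}
\psi(D)u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
and prove the following more general forms of the first two theorems.

\begin{theorem}\label{t:1}
Let $\Omega$ be a bounded $C^{k+1,\alpha}$ open set and $f\in\Lambda^{k+\alpha}_{1/V}(\Omega)$. In a boundary chart put
\[
e(x')=(-\nabla h(x'),1),\qquad q(x',t)=\frac{u(x',h(x')+t)}{V_{e(x')}(t)}.
\]
Then
\[
\|u\|_{C^V(\R^n)}+\sum_{|\gamma|\le k}\|\dt{\gamma}q\|_{C^\alpha(\{|x'|<r_0,\ 0<t<r_0\})}\le C\|f\|_{\Lambda^{k+\alpha}_{1/V}(\Omega)},
\]
where $C$ and $r_0$ depend only on $n,k,\alpha,\Omega$ and the constants $C_\gamma$.
\end{theorem}

\begin{theorem}\label{t:2}
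The expansion to all orders in Theorem \ref{t:B} holds for \eqref{e:pde1}, with $V_{\nu(y)}(t)$ in the leading term and with profiles $w(\nu(y),t)$. The finite sets $\cV_j$ consist of functions on $S^{n-1}\times(0,1)$ and depend only on $\psi$. If $\psi$ is isotropic, the profiles depend only on $t$, and \eqref{e:two} holds.
\end{theorem}

It is convenient to remove the zero of $\psi$. Define $p$ by $\log p=(1-\chi(2\xi))\log\psi$. Then $p$ is smooth and even, $p(0)=1$, and $p=\psi$ for $|\xi|\ge1$. Also $p\asymp m_j^2$ on $\supp\varphi_j$, and $|\partial^\gamma p|\le C\langle\xi\rangle^{-|\gamma|}p$. The operator $(p-\psi)(D)$ maps $L^2$ into functions with bounded derivatives of all orders.

Let $\cH$ be the space with norm
\[
\|w\|_{\cH}=\|p(D)^{1/2}w\|_2\asymp\Big(\sum_jm_j^2\|\Delta_jw\|_2^2\Big)^{1/2},
\]
and let $\cH'$ be its dual. By \eqref{e:m}, an operator with $\|\Delta_iT\Delta_j\|_{L^2\to L^2}\le C2^{-2|i-j|}$ is bounded on $\cH$ and $\cH'$. This applies to smooth cutoffs and smooth changes of variables. Likewise, an operator bounded on $B^{\pm\sigma}_{\infty,\infty}$, where $\max(\alpha,1-\alpha)<\sigma<1$, is bounded on $\Lambda^\alpha_{1/V}$. Hence
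\begin{equation}\label{e:lip}
\begin{gathered}
\Lambda^\alpha_{1/V}\text{ is preserved by bounded Lipschitz multipliers}\\
\text{and by volume preserving bi-Lipschitz changes of variables.}
\end{gathered}
\end{equation}

Let $\cH_\Omega$ consist of the $w\in\cH$ vanishing a.e.\ outside $\Omega$. If $\Omega$ is $C^1$, then $C_c^\infty(\Omega)$ is dense in $\cH_\Omega$: localize, translate inward and mollify. For $w\in\cH_\Omega$ we have $|\hat w|\le|\Omega|^{1/2}\|w\|_2$. So half of the $L^2$ mass of $\hat w$ lies outside a fixed ball, and $\int\psi|\hat w|^2\asymp\|w\|_{\cH}^2$. Moreover
\[
\|\tilde\varphi_j(D)w\|_1\le C\|\tilde\varphi_j(D)w\|_2+C2^{-2j}\|w\|_2,
\]
so each $f\in\Lambda^\sigma_{1/V}$ with $\sigma>0$ is a bounded functional on $\cH_\Omega$. Thus \eqref{e:pde1} has a unique weak solution, and
\begin{equation}\label{e:energy}
\|u\|_{\cH}\le C\|f\|_{\Lambda^\sigma_{1/V}}.
\end{equation}
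Here $C$ depends on $\Omega$ only through its diameter.

\subsection{Renewal function}

In this subsection all constants depend on $\psi$ only through the $C_\gamma$. We begin with the Wiener--Hopf factorization. Evenness is what makes both factors comparable to $p^{1/2}$ at every scale.

\begin{lemma}\label{l:WH}
\begin{enumerate}
\item[(a)] We have $p=p_+p_-$, where $p_\pm$ and $1/p_\pm$ are smooth with polynomially bounded derivatives. The operators $p_\pm(D)$ and $p_\pm(D)^{-1}$ preserve support in $\{\pm x_n\ge0\}$. For $\varsigma\in\{1,-1\}$ and $0<\alpha<1$,
\begin{equation}\label{e:kernel}
\int(1+2^j|x|)^\alpha\,\big|(\varphi_jp_\pm^{\,\varsigma})^\vee(x)\big|\,dx\le Cm_j^\varsigma.
\end{equation}
\item[(b)] For $e\in\bA$ there is a factorization $p(\tau e)=p_{e,+}(\tau)p_{e,-}(\tau)$ on the line with the same support properties. It satisfies $p_{e,\pm}(0)=1$, $|p_{e,\pm}(\tau)|^2=p(\tau e)$, $p_{e_n,\pm}(\tau)=p_\pm(0,\tau)$ and
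\[
|\partial_e^\gamma\partial_\tau^l\log p_{e,\pm}(\tau)|\le C\langle\tau\rangle^{-l}\qquad\text{for }|\gamma|+l\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_i=2\log(m_i/m_0)$ and define $\Gamma_i$ by
\[
\Gamma_i(2^{-i}\xi)=\varphi_i(\xi)\big(\log p(\xi)-\lambda_i\big)-(\lambda_{i+1}-\lambda_i)\chi(2^{-i}\xi).
\]
The $\Gamma_i$ are real, even and bounded in $C_c^\infty$, and $\Gamma_i(0)=\lambda_i-\lambda_{i+1}$. Summation by parts gives $\log p=\sum_i(\Gamma_i(2^{-i}\xi)-\Gamma_i(0))$.

Let $\Gamma_i^\pm$ be the Fourier transform of $\1_{\{\pm x_n>0\}}\check\Gamma_i$. All its derivatives are bounded uniformly in $i$. By evenness, $\Gamma_i^\pm(0)=\Gamma_i(0)/2$ and $\Gamma_i^-=\overline{\Gamma_i^+}$. Define
\[
\log p_\pm(\xi)=\sum_{i\ge0}\big(\Gamma_i^\pm(2^{-i}\xi)-\Gamma_i^\pm(0)\big).
\]
The partial sums are $O(\log(2+|\xi|))$, and their derivatives are bounded. The exponential of a partial sum, or of its negative, is the Fourier transform of a finite measure supported in $\{\pm x_n\ge0\}$. Passing to the limit in $\mathcal S'$ gives the support properties.

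For \eqref{e:kernel} we use the Banach algebra of Fourier transforms of measures, with norm $\|F\|_j=\int(1+2^j|x|)^\alpha|\check F|$. We have
\[
\log p_\pm-\frac{\lambda_j}2=\sum_{i<j}\Gamma_i^\pm(2^{-i}\xi)+\sum_{i\ge j}\big(\Gamma_i^\pm(2^{-i}\xi)-\Gamma_i^\pm(0)\big).
\]
Multiply by $\tilde\varphi_j$. A term with $i\ge j$ then has norm at most $C2^{j-i}$. For $i<j$ and $j\ge2$, write $\tilde\varphi_j^\vee$ as $2^{-j}$ times a divergence and move the derivative to the other factor. The gradient of $\1_{\{\pm x_n>0\}}\check\Gamma_i$ is a measure with uniformly bounded moments, so the term has norm at most $C2^{(i-j)(1-\alpha)}$. Thus $\|\tilde\varphi_j(\log p_\pm-\lambda_j/2)\|_j\le C$, and \eqref{e:kernel} follows from
\[
\varphi_jp_\pm^{\,\varsigma}=e^{\varsigma\lambda_j/2}\,\varphi_j\exp\big(\varsigma\tilde\varphi_j(\log p_\pm-\lambda_j/2)\big).
\]

For (b), apply the same construction to the even functions $\tau\mapsto\Gamma_i(\tau e)$. Their $\pm$ parts are symbols of order $-1$ in $\tau$, uniformly in $i$ and smoothly in $e$. They equal $\Gamma_i(0)/2$ at $\tau=0$, so their $e$-derivatives vanish there. Summing over $i$ gives the bounds.
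\end{proof}

Let $y$ range over a compact manifold such as $\bA$ or $\partial\Omega$. Let $I^\sigma_\omega$ be the space of distributions $G(y,t)$ whose Fourier transform in $t$ satisfies
\[
|\partial_y^\gamma\partial_\tau^l\hat G(y,\tau)|\le C_{\gamma,l}\langle\tau\rangle^{-1-\sigma-l}\,\omega(1/\langle\tau\rangle)\qquad\text{for all }\gamma,l.
\]
Such distributions are Schwartz functions away from $t=0$. We put $I_\omega^{\sigma-}=\bigcap_{\sigma'<\sigma}I_\omega^{\sigma'}$, and write $I^\infty$ for the functions that are Schwartz in $t$ and smooth in $y$. Multiplication by $t$ raises $\sigma$ by one, $D_t$ lowers it by one, and multiplication by $C_c^\infty$ functions preserves it.

\begin{lemma}\label{l:I}
\begin{enumerate}
\item[(a)] If $G\in I_V^\sigma$ is supported in $t\ge0$, then $G=O_*(t^\sigma V)$. Conversely, let $\sigma\ge0$. A compactly supported function that vanishes for $t<0$, is smooth for $t>0$ and is $O_*(t^\sigma V)$ belongs to $I_V^\sigma$.
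\item[(b)] Elements of $I_1^{-1/2}$ are integrable functions. Let $N\ge0$ be an integer and $g\in I_1^{N-}$. Let $T$ be the Taylor polynomial of $g$ at $t=0$ of degree $N-1$, with $T=0$ if $N=0$. Then $\1_+(g-\chi(t)T)\in I_1^{N-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G\in I_\omega^\sigma$ and all $l,L$ we have
\begin{equation}\label{e:block}
|\partial_t^l\Delta_j^tG(t)|\le C2^{j(l-\sigma)}\omega(2^{-j})(1+2^j|t|)^{-L}.
\end{equation}
In (a), $G(t)$ equals the $M$th difference of $G$ over the points $t,-t,-3t,\dots$. Take $M>\sigma+1$. Estimate the blocks with $2^jt\le1$ by \eqref{e:block} with $l=M$, and the others with $l=0$ and $L$ large. By \eqref{e:m} the sum is at most $Ct^\sigma V(t)$. Derivatives are treated in the same way.

For the converse, cut $G$ dyadically in $t$. The piece at scale $r$ has Fourier transform at most $Cr^{1+\sigma}V(r)(1+r|\tau|)^{-L}$, with similar bounds for derivatives. Now sum over $r$.

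In (b), summing \eqref{e:block} gives $|\partial_t^l(g-T)|\le C|t|^{\sigma-l}$ for $0<|t|\le1$ and $N-1<\sigma<N$. The argument for the converse in (a) applies with $1$ in place of $V$, because $\sigma>-1$. Integrability also follows from \eqref{e:block}.
\end{proof}

The half-line solutions for the symbol $p$ are
\[
W_e=p_{e,+}(D_t)^{-1}\1_+,\qquad W_{e,l}=p_{e,+}(D_t)^{-1}\big(\1_+\chi(t)\,t^l/l!\big),\quad l\ge0.
\]
They vanish for $t<0$. For $t<1$, $W_{e,l}$ is the $l$-fold primitive of $W_e$.

\begin{lemma}\label{l:W}
\begin{enumerate}
\item[(a)] $W_{e,l}\in I^l_V$, and $|\hat W_{e,l}(\tau)|\asymp|\tau|^{-1-l}V(1/|\tau|)$ for large $|\tau|$.
\item[(b)] $W_e=O_*(V)$, and $e\mapsto W_e$ is smooth from $\bA$ into $C^V(\R)$. Also $p(eD_t)W_e=1$ for $t>0$.
\item[(c)] For $j\ge1$, $|\Delta_j^tW_e(t)|\le Cm_j^{-1}(1+2^j|t|)^{-2}$ and $\|\Delta_j^tW_e\|_\infty\ge c/m_j$.
\item[(d)] There are smooth functions $K_e(t)$ and $\tilde K_e(t)$ on $\bA\times[0,\infty)$, with derivatives bounded for $t\le1$, such that
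\[
V_e=W_e+K_e*W_e,\qquad W_e=V_e+\tilde K_e*V_e.
\]
Hence $V_e-W_e=O_*(tV)$, and $|\partial_e^\gamma(t\partial_t)^lV_e(t)|\le CV(t)$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{l:WH}(b).

The difference $W_e-W_{e,0}$ vanishes for $t<1$, and all its derivatives in $(e,t)$ are bounded. So Lemma \ref{l:I} gives $W_e=O_*(V)$. The bounds $|g|+t|g'|\le V(t)$ imply $|g(t+r)-g(t)|\le CV(r)$ by \eqref{e:m}, which gives the statement on $C^V$. Finally $p(eD_t)W_e=p_{e,-}(D_t)\1_+=1-p_{e,-}(D_t)\1_{\{t<0\}}$.

In (c), the Fourier transform of $\Delta_j^tW_e$ is $\varphi_j/(i\tau p_{e,+})$, which gives the upper bound. The lower bound follows from Plancherel's theorem and $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$.

For (d), note that the plus part of an even $\Gamma\in C_c^\infty(\R)$, evaluated at $\tau=-iz$, is $\frac1\pi\int_0^\infty\frac{z\Gamma(\tau)}{z^2+\tau^2}d\tau$. So the Laplace transform of $W_e$ is given by \eqref{e:kappa} with $p$ in place of $\psi$. The ratio of the two Laplace transforms is
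\[
\exp\Big(\pm\frac1\pi\int_0^2\frac{z\log(p/\psi)(\tau e)}{z^2+\tau^2}\,d\tau\Big).
\]
This function is holomorphic for $|z|>2$ and equals $1$ at infinity. It is bounded on $|z|=3$, together with its $e$-derivatives. So it is $1$ plus the Laplace transform of an entire function with the stated bounds. The estimates for $t\le1$ follow from $K*W(t)=t\int_0^1K((1-\theta)t)W(\theta t)\,d\theta$. For $t>1$ we dilate.
\end{proof}

\section{Boundary expansions in smooth sets}\label{s:smooth}

In this section $\Omega$ is a bounded $C^\infty$ open set, $f\in C^\infty(\overline\Omega)$, and constants may depend on all the data. Near $\partial\Omega$ we use the coordinates $x=y+t\nu(y)$, with $y\in\partial\Omega$ and $|t|<t_0<1$. Fix $\zeta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$.

\subsection{Conormal regularity}

\begin{lemma}\label{l:con}
The solution $u$ is smooth in $\Omega$, and $\zeta(t)u\in I_V^{-1/2}$.
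\end{lemma}

\begin{proof}
Let $\Psi$ be the class of pseudodifferential operators whose symbols satisfy $|\partial_x^\beta\partial_\xi^\gamma s|\le C\langle\xi\rangle^{-|\gamma|}p(\xi)$. By the calculus with temperate weights \cite[Sections 18.5--18.6]{Hor}, these operators map $\cH$ into $\cH'$. The class is preserved by commutators with compactly supported smooth vector fields.

Let $Z$ be such a field, tangent to $\partial\Omega$, and let $e^{sZ}$ be the pullback by its flow. Suppose that $w\in\cH_\Omega$ and $p(D)w=g$ in $\Omega$, where $g,Zg\in\cH'$. The difference quotient $w_s=(e^{sZ}w-w)/s$ lies in $\cH_\Omega$. In $\Omega$ it satisfies
\[
p(D)w_s=\frac1s\int_0^s\big(e^{rZ}Zg+e^{(s-r)Z}[p(D),Z]e^{rZ}w\big)\,dr.
\]
The right side is bounded in $\cH'$ as $s\to0$. Testing with $w_s$ gives $Zw\in\cH_\Omega$ and $p(D)Zw=Zg+[p(D),Z]w$ in $\Omega$.

In $\Omega$, $p(D)u$ agrees with a function in $C_c^\infty(\R^n)$. By induction, every product $Z_1\cdots Z_l$ of such fields maps $u$ into $\cH_\Omega$. Indeed, at step $l$ the right side $g$ is the sum of a smooth function and terms $SZ_{i_1}\cdots Z_{i_{l'}}u$ with $S\in\Psi$ and $l'<l$. Therefore $Zg\in\cH'$.

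It follows that $u$ is smooth in $\Omega$. For $G=\zeta u$ and all $\gamma,l$ we also get, in local coordinates on $\partial\Omega$,
\[
\iint V(1/\langle\tau\rangle)^{-2}\,|\partial_y^\gamma(\tau\partial_\tau)^l\hat G|^2\,dy\,d\tau<\infty.
\]
Sobolev's inequality on $\partial\Omega\times\{|\tau|\asymp2^j\}$ gives the claim.
\end{proof}

\begin{lemma}\label{l:P}
There are operators $\cP_i:I_V^\sigma\to I_{1/V}^{\sigma+i}$, $i\ge0$, such that
\[
\zeta\,p(D)G-\sum_{i<N}\cP_iG\in I^{\sigma+N}_{1/V}
\]
for every $N$ and every $G\in I_V^\sigma$, $\sigma>-1$, supported in $|t|<t_0$. We have $\cP_0=p(\nu(y)D_t)$. Each $\cP_i$ is a finite sum of terms
\begin{equation}\label{e:terms}
t^lD_t^{l'}(\partial^\gamma p)(\nu(y)D_t)\,Y,\qquad l+|\gamma|-l'=i,\quad 2l'\le|\gamma|,
\end{equation}
where $Y$ is a differential operator on $\partial\Omega$ of order at most $|\gamma|$. If $\psi$ is isotropic, then $\cP_1=\frac H2[t,\cP_0]$.
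\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance, and let $\rho_x(z)=\rho(z)-\rho(x)-\nabla\rho(x)\cdot(z-x)$. Let $g$ be smooth with compact support in the collar. Since $p\in S^2_{1,0}$, we have the standard expansion \cite[Theorem 18.1.17]{Hor}
\[
e^{-i\tau\rho(x)}p(D)(ge^{i\tau\rho})(x)\sim\sum_\gamma\frac1{\gamma!}(\partial^\gamma p)(\tau\nabla\rho(x))\,D_z^\gamma\big(g(z)e^{i\tau\rho_x(z)}\big)\Big|_{z=x}.
\]
The last factor is a polynomial in $\tau$ of degree at most $|\gamma|/2$. The remainder after the terms with $|\gamma|<M$ is a symbol of order $2-M/2$, depending continuously on $g$.

Apply this to $G=\frac1{2\pi}\int e^{i\tau\rho}\zeta_1(t)\hat G(y,\tau)\,d\tau$, where $\zeta_1\in C_c^\infty(-t_0,t_0)$ equals $1$ near $\supp G$ and near $0$. Use $\nabla\rho=\nu(y)$, and expand the smooth coefficients in Taylor series in $t$. This produces the terms \eqref{e:terms}, finitely many for each $i$. Such a term maps $I_V^\sigma$ to $I^{\sigma+i}_{1/V}$. The remainders lie in $I^{\sigma+N}_{1/V}$ once both expansions are taken far enough.

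In the isotropic case let $p_1(\tau)=p(\tau e_n)$. The term with $|\gamma|=1$ vanishes near $t=0$, because $\nabla p(\tau\nu)$ is parallel to $\nu$ and $\hat G$ is constant along normals. Since $\nabla^2\rho\,\nu=0$, the only other contribution to $\cP_1$ is
\[
-\frac{i\tau}2\sum_{j,k}(\partial_{jk}p)(\tau\nu)\,\partial_{jk}\rho=-\frac i2\,p_1'(\tau)\,\Delta\rho=\frac i2\,Hp_1'(\tau).
\]
This is the symbol of $\frac H2[t,p_1(D_t)]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

Write $Q_\pm=p_{\nu(y),\pm}(D_t)$ and $W_l=W_{\nu(y),l}$. For $g\in I^{N-}_{1/V}$ we have $Q_-^{-1}g\in I_1^{N-}$. Let $T$ be its Taylor polynomial of degree $N-1$, and set
\[
\cG_Ng=Q_+^{-1}\1_+\big(Q_-^{-1}g-\chi(t)T\big).
\]

\begin{lemma}\label{l:1D}
Let $g\in I^{N-}_{1/V}$ with $N\ge0$.
\begin{enumerate}
\item[(a)] $\cG_Ng$ belongs to $I_V^{N-}$ and is supported in $t\ge0$. Also $\cG_0g=\cG_Ng+\sum_{l<N}c_l(y)W_l$ with smooth $c_l$.
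\item[(b)] $\cP_0\cG_Ng-g$ and $\cP_0W_l$ agree for $t>0$ with elements of $I^\infty$.
\item[(c)] If $G\in I_V^{-1/2}$ is supported in $t\ge0$ and $\cP_0G=g$ for $t>0$, then $G=\cG_0g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{l:I}(b). For (b), note that $\cP_0Q_+^{-1}=Q_-$, and that $Q_-(\1_+F)=Q_-F$ for $t>0$. In (c), $Q_+G$ vanishes for $t<0$ and equals $Q_-^{-1}g$ for $t>0$. It lies in $I_1^{-1/2}$, so it is a function. Hence $Q_+G=\1_+Q_-^{-1}g$.
\end{proof}

Given $c_0,c_1,\ldots\in C^\infty(\partial\Omega)$, define $G_N\in I_V^{N-}$ recursively by
\begin{equation}\label{e:rec}
G_N=c_NW_N-\cG_N\sum_{i=1}^N\cP_iG_{N-i}.
\end{equation}
By Lemma \ref{l:1D}(b),
\begin{equation}\label{e:transport}
\sum_{i+j=N}\cP_iG_j\ \text{ agrees for }t>0\text{ with an element of }I^\infty.
\end{equation}

\begin{proposition}\label{p:series}
For every $f\in C^\infty(\overline\Omega)$ there is a sequence $(c_N)$ such that $\zeta u-\sum_{j<N}G_j\in I_V^{N-}$ for all $N$. Conversely, every sequence $(c_N)$ arises in this way from some $f\in C^\infty(\overline\Omega)$.
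\end{proposition}

\begin{proof}
Let $G=\zeta u$. Since $u-G\in C_c^\infty(\Omega)$, the function $p(D)G$ is smooth on $\overline\Omega$. By Lemmas \ref{l:con} and \ref{l:P}, $\cP_0G$ agrees for $t>0$ with an element of $I_{1/V}^{1/2}$. So $G\in I_V^{0-}$ by Lemma \ref{l:1D}.

Suppose that $c_0,\dots,c_{N-1}$ have been found and that $R=G-\sum_{j<N}G_j\in I_V^{N-}$. By Lemma \ref{l:P} and \eqref{e:transport}, the sum $\cP_0R+\sum_{i=1}^N\cP_iG_{N-i}$ agrees for $t>0$ with an element of $I_{1/V}^{(N+1)-}$. Lemma \ref{l:1D} gives
\[
R=\sum_{l\le N}c_l'W_l-\cG_N\sum_{i=1}^N\cP_iG_{N-i}\quad\bmod I_V^{(N+1)-}.
\]
Since $R\in I_V^{N-}$, Lemma \ref{l:W}(a) forces $c_l'=0$ for $l<N$. Take $c_N=c_N'$.

For the converse, set $u=\sum_j\chi(t/\eps_j)G_j$. Since $G_j=O_*(t^{j-1/2}V)$, we can choose $\eps_j<t_0/2$ so small that the first $j$ of the $O_*(t^{j-1}V)$ bounds of the $j$th term hold with constant $2^{-j}$. By Lemma \ref{l:I}(a), $u-\sum_{j<N}G_j\in I_V^{N-}$ for all $N$. Compactly supported elements of $I_V^{0-}$ lie in $\cH$, so $u\in\cH_\Omega$. By Lemma \ref{l:P} and \eqref{e:transport}, $\zeta p(D)u$ agrees for $t>0$ with an element of $I_{1/V}^{N-}$, for every $N$. Therefore $f=\psi(D)u|_\Omega$ is smooth up to the boundary.
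\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Regard $\cG_N$ as an operator with parameter $e\in\bA$, and let $\cV_0=\{W_{e,0}\}$. Let $\cV_N$ consist of $W_{e,N}$ and the finitely many functions
\[
\cG_N\big(t^lD_t^{l'}(\partial^\gamma p)(eD_t)\,\partial_e^\beta w\big),
\]
where $w\in\cV_j$ with $j<N$, $l+|\gamma|-l'=N-j$, $2l'\le|\gamma|$ and $|\beta|\le|\gamma|$. These functions lie in $I_V^{N-}$ and depend only on $\psi$. By \eqref{e:rec}, the chain rule and induction, $G_N$ is a combination of the functions $w(\nu(y),t)$, $w\in\cV_N$, with coefficients in $C^\infty(\partial\Omega)$. Finally, adjoin $W_e-V_e$ to $\cV_1$. The expansion follows from Proposition \ref{p:series} and Lemma \ref{l:I}(a), with $a=c_0$.

Now let $\psi$ be isotropic. Then $Q_\pm$ and $W_l$ do not depend on $\nu$. Moreover $(\partial^\gamma p)(\tau\nu)$ is a polynomial in $\nu$ whose coefficients are symbols in $\tau$ with the same bounds. Using these coefficients in the definition of $\cV_N$ gives profiles that depend only on $t$.

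By Lemma \ref{l:P},
\[
\cP_0\big(G_1-\tfrac H2tG_0\big)=\cP_0G_1+\cP_1G_0-\tfrac H2t\,\cP_0G_0,
\]
which agrees for $t>0$ with an element of $I^\infty$. Since $G_1-\frac H2tG_0\in I_V^{1-}$, Lemma \ref{l:1D} shows that it is a smooth multiple of $W_1$ modulo $I_V^{2-}$. By Lemma \ref{l:W}(d),
\[
W_0=V+\tilde K(0)\bar V+O_*(t^2V),\qquad W_1=\bar V+O_*(t^2V).
\]
This proves \eqref{e:two}, and with it Theorem \ref{t:B}.
\end{proof}

\subsection{Proof of Theorem \ref{t:C}}

Here $\psi(\xi)=\phi(|\xi|^2)$. By \eqref{e:two},
\begin{equation}\label{e:q}
q=a\Big(1+\frac H2t\Big)+b\,\frac{\bar V}V+O_*(t^{2-\eps}),\qquad
\Big(\frac{\bar V}V\Big)'=1-\frac{\bar V}{tV}\cdot\frac{tV'}V.
\end{equation}
Also $1/4\le\bar V/(tV)\le1$ by \eqref{e:m}. Proposition \ref{p:series}, with $c_0=0$ and $c_1=1$, provides a solution $u_*$ with smooth right side such that
\begin{equation}\label{e:star}
u_*=\bar V(t)+O_*(t^{2-\eps}V).
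\end{equation}
We may take $u_*$ real.

(a) This follows from \eqref{e:q}, the bound $t|V'|\le CV$, and the smoothness of $u$ in $\Omega$.

(b) We first show that $V$ is regularly varying at $0$ if and only if $\phi$ is regularly varying at infinity. By Karamata's Tauberian theorem \cite[Section 1.7]{BGT}, the former is equivalent to regular variation of $\kappa=\kappa_{e_n}$ at infinity. The functions $g_\lambda(\tau)=\log(\psi(\lambda\tau e_n)/\psi(\lambda e_n))$ satisfy $g_\lambda(1)=0$ and $|g_\lambda'|\le C/\tau$. By \eqref{e:kappa},
\[
\log\frac{\kappa(\lambda z)}{\kappa(\lambda)}=\frac1\pi\int_0^\infty\Big(\frac z{z^2+\tau^2}-\frac1{1+\tau^2}\Big)g_\lambda(\tau)\,d\tau.
\]
If $g_\lambda\to2s\log\tau$, then the left side tends to $s\log z$ by dominated convergence. Conversely, suppose that the left side tends to $s\log z$. By uniqueness for the Stieltjes transform, every subsequential limit of $g_\lambda$ is $2s\log\tau$ plus a constant. The constant is $0$ because $g_\lambda(1)=0$.

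Suppose that $V$ is regularly varying with index $s$. Since $t^2|V''|\le CV$, the functions $V(\lambda t)/V(\lambda)$ converge to $t^s$ in $C^1_{\rm loc}(0,\infty)$ as $\lambda\to0$. So $tV'/V\to s$ and $\bar V/(tV)\to1/(1+s)$. By \eqref{e:q}, $q$ is $C^1$.

Conversely, suppose that $u_*/V$ is $C^1$. By \eqref{e:star}, $\bar V/(tV)$ converges to a positive limit. Then $t\bar V'/\bar V$ converges, so $\bar V$ is regularly varying, and hence so is $V$.

(c) Suppose that all quotients are smooth, and fix $y\in\partial\Omega$. Since $\zeta u_*\in I_V^{1-}$, the derivative $\nu(y)\cdot\nabla u_*$ in this fixed direction belongs to $\cH_\Omega$. So it is again a solution with smooth right side. Along the normal line at $y$ we therefore have
\[
u_*=Vq_0,\qquad \partial_tu_*=Vq_1,
\]
with $q_0$ and $q_1$ smooth up to $t=0$. By \eqref{e:star}, $q_1(0)=1$, $q_0(0)=0$ and $q_0'(0)>0$. Put $s=1/q_0'(0)-1$. Then $\partial_t\log u_*-(1+s)/t$ is smooth. Hence $V=u_*/q_0$ is $t^s$ times a smooth positive function, and $s>0$ because $V(0+)=0$.

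By Lemma \ref{l:W}(d), $W_0$ has the same form near $t=0$. So $\hat W_0\sim\sum_jb_j(i\tau)^{-1-s-j}$ with real $b_j$ and $b_0>0$. By the definition of $W_0$,
\[
\phi(\tau^2)=|\tau\hat W_0(\tau)|^{-2}\big(1+O(\tau^{-\infty})\big).
\]
The expansion of $|\sum_jb_j(i\tau)^{-j}|^2$ contains only even powers of $\tau$. This gives the expansion of $\phi$.

The converse is essentially a case of Grubb's theorem \cite{Gru}; we derive it from \eqref{e:rec}. By \eqref{e:bern} and interpolation, the expansion of $\phi$ may be differentiated. The function $\log p(\tau e_n)-s\log(1+\tau^2)$ has an expansion in powers of $\tau^{-2}$. So its inverse Fourier transform is a multiple of $\delta$ plus a function that is smooth up to $t=0$ from each side. It follows that $p_{e_n,\pm}$ is $(\pm i\tau)^s$ times a series in $\tau^{-1}$. Also, $(\partial^\gamma p)(\tau\nu)$ is $(i\tau)^s(-i\tau)^s$ times such a series.

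Say that $G$ has type $z$ if $\hat G$ has an expansion in the powers $(i\tau)^{-1-z-j}$, $j\ge0$. This means that near $t=0$, $G$ is $t_+^z$ times a smooth function, plus a smooth function. The $W_l$ have type $s$. If $G$ has type $s$, then $Q_-^{-1}\cP_iG$ has type $0$. Type $0$ is preserved by multiplication by $\1_+$, and $Q_+^{-1}$ turns it into type $s$. By induction, all $G_N$ have type $s$. They vanish for $t<0$, so Proposition \ref{p:series} shows that $u/t^s$ is smooth. By Lemma \ref{l:W}(d), $V/t^s$ is smooth, and it is positive at $t=0$ because $V\asymp t^s$. \qed

\begin{remark}\rm
Dividing by another weight does not help. If $u$ is a solution with $a=1$, then $u_*/u=\bar V/V+O(t^{2-\eps})$. So even the quotient of two solutions fails to be $C^1$ when $\phi$ is not regularly varying. This is in contrast with the higher order boundary Harnack principle for homogeneous kernels in \cite{AR}.
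\end{remark}

\section{Schauder estimates up to the boundary}\label{s:schauder}

Fix $k\ge0$ and $0<\alpha<1$. Unless stated otherwise, constants now depend only on $n,k,\alpha$ and the $C_\gamma$. We write $\R^n_+=\{x_n>0\}$.

\subsection{Boundary profiles and the half-space}

A \emph{profile} is an element $A$ of $C^\alpha(\R^{n-1};\Lambda^0_\omega(\R))$, where $\omega=V$ or $\omega=1/V$. A profile is only $C^\alpha$ in $x'$, so we smooth it at each scale while keeping track of its support.

Choose $\eta\in C_c^\infty(1,2)$ with $\hat\eta(\tau)=1+O(\tau^4)$. Let $\eta_j^\pm(t)=2^j\eta(\pm2^jt)$ for $j\ge0$, and $\eta_{-1}^\pm=0$. With convolution in $t$, set
\[
E^\pm A=\sum_{j\ge0}S_j'\,(\eta_j^\pm-\eta_{j-1}^\pm)*A.
\]
The operator $E^\pm$ commutes with $\partial_{x'}$ and preserves support in $\{\pm t\ge0\}$.

Let $\Sigma_t=\{t/2<x_n<t\}$, and let $\cR$ be the space with norm
\[
\|R\|_{\cR}=\sup_{0<t\le1}V(t)^{-1}\big(t^{-\alpha}\|R\|_{L^\infty(\Sigma_t)}+[R]_{C^\alpha(\Sigma_t)}\big).
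\]

\begin{lemma}\label{l:E}
\begin{enumerate}
\item[(a)] Let $b$ be supported in $\supp\varphi_i$, with $|\partial^\gamma b|\le2^{-i|\gamma|}$ for $|\gamma|\le n+2$. Then, for every profile $A$ and every $x$,
\[
\big|b(D)E^\pm A(x)-\big(b(0,D_t)A(x',\cdot)\big)(x_n)\big|\le C2^{-i\alpha}\omega(2^{-i})\,\|A\|_{C^\alpha(\Lambda^0_\omega)}.
\]
\item[(b)] If $A\in C^\alpha(\R^{n-1};C^V(\R))$ vanishes for $t<0$, then
\[
\|E^+A\|_{C^V}+\|A-E^+A\|_{\cR}\le C\|A\|_{C^\alpha(C^V)}.
\]
\item[(c)] We have $\|v\|_{C^V}\le C\sum_jm_j\|\Delta_jv\|_\infty\le C\|v\|_{\Lambda_V^\alpha}$. If $v$ vanishes for $x_n<0$, then also $\|v\|_{\cR}\le C\|v\|_{\Lambda_V^\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the norms on the right to be $1$.

(a) Let $A_{jl}=(\eta_j^\pm-\eta_{j-1}^\pm)*\Delta_l^tA$. Its norm in $C^\alpha(\R^{n-1};L^\infty)$ is at most $C2^{-4|j-l|}\omega(2^{-l})$. The quantity to be estimated is $\sum_{j,l}b(D)F_{jl}(x)$, where $F_{jl}(y)=S_j'A_{jl}(y)-A_{jl}(x',y_n)$. We have
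\[
|F_{jl}(y)|\le C2^{-4|j-l|}\omega(2^{-l})\big(2^{-j\alpha}+|y'-x'|^\alpha\big).
\]
So the $(j,l)$ term is at most $C2^{-4|j-l|}\omega(2^{-l})(2^{-j\alpha}+2^{-i\alpha})$. By the location of the spectrum of $F_{jl}$, the term vanishes unless $l\le i+1$ and $\max(j,l)\ge i-3$. For such $l$ we have $\omega(2^{-l})\le C2^{i-l}\omega(2^{-i})$. Summing gives (a).

(b) Summation by parts gives
\begin{equation}\label{e:abel}
E^+A=S_0'A+\sum_{j\ge1}\Delta_j'(A-\eta_{j-1}^+*A),\qquad A-E^+A=\sum_{j\ge1}\Delta_j'\,\eta_{j-1}^+*A.
\end{equation}
Consider the $j$th term of the first series. It is bounded by $C2^{-j\alpha}/m_j$, and its $x'$-gradient is bounded by $2^j$ times this. Its $C^V$ seminorm in $t$ is at most $C2^{-j\alpha}$. Since
\begin{equation}\label{e:min}
\min(1,2^jr)\le2m_jV(r),
\end{equation}
its $C^V$ norm is at most $C2^{-j\alpha}$.

On $\Sigma_t$, the $j$th term of the second series vanishes unless $2^{1-j}<t$. In that case it is bounded by $C2^{-j\alpha}V(t)$, and its gradient by $C2^{j(1-\alpha)}V(t)$. Summing gives the bound in $\cR$.

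(c) The first claim follows from \eqref{e:min}. Summing the blocks and using \eqref{e:m} gives
\[
|v(x+y)-2v(x)+v(x-y)|\le C|y|^\alpha V(|y|).
\]
Applied to the heights $t,-t,-3t$, this gives $|v(x',t)|\le Ct^\alpha V(t)$. Now let $x\in\Sigma_t$ and $\delta(y)=v(x+y)-v(x)$. For $|y|\le t$ we have $|\delta(2y)-2\delta(y)|\le C|y|^\alpha V(t)$. Doubling $y$ until $|y|\asymp t$ gives $|\delta(y)|\le C|y|^\alpha V(t)$. For $|y|>t$ and $x+y\in\Sigma_t$, use the supremum bound.
\end{proof}

\begin{lemma}\label{l:half}
Let $U\in\Lambda_V^0$ be supported in $\{x_n\ge0\}$. Suppose that $p(D)U=F$ in $\R^n_+$, where $F\in\Lambda^\alpha_{1/V}$. Then there is $a\in C^\alpha(\R^{n-1})$ with
\[
\|a\|_{C^\alpha}+\|U-E^+(aW_{e_n})\|_{\Lambda_V^\alpha}\le C\|F\|_{\Lambda^\alpha_{1/V}}.
\]
\end{lemma}

\begin{proof}
Let $\|F\|_{\Lambda^\alpha_{1/V}}\le1$ and $g=p_-(D)^{-1}F$. By \eqref{e:kernel}, $\|g\|_{C^\alpha}\le C$ and $p_+(D)U\in B^0_{\infty,\infty}$. By the support properties, $p_+(D)U-\1_+g$ is supported in $\{x_n=0\}$. A distribution in $B^0_{\infty,\infty}$ with this support vanishes, because $\theta(x)\chi(x_n/\delta)\to0$ in $B^{1/2}_{1,1}$ as $\delta\to0$ for every test function $\theta$. Hence $U=p_+(D)^{-1}(\1_+g)$.

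By \eqref{e:kernel} again,
\[
\Delta_jU(x)=\int(\varphi_j/p_+)^\vee(x-y)\,\1_+(y_n)g(y)\,dy=g(x)\,\Delta_j^tW_{e_n}(x_n)+O(2^{-j\alpha}/m_j).
\]
By Lemma \ref{l:W}(c) we may replace $g(x)$ by $a(x')=g(x',0)$ with an error of the same size. Now apply Lemma \ref{l:E}(a).
\end{proof}

\subsection{Freezing the operator}

Let $h\in C_c^\infty(\R^{n-1})$ with $\|\nabla h\|_{C^{k,\alpha}}\le\eps\le1/4$. Put
\[
\Phi^*w(x)=w(x',x_n+h(x')),\qquad P=\Phi^*p(D)(\Phi^*)^{-1},\qquad e(x')=(-\nabla h(x'),1).
\]
Let $T_0=P-p(D)$. For $0<|\beta|\le k$, let $T_\beta$ be the iterated commutator $(\operatorname{ad}\partial_{x'})^\beta P$. Define the frozen symbols
\[
\sigma_\beta(z',\xi)=\partial_{z'}^\beta\big[p(\xi'-\xi_n\nabla h(z'),\xi_n)-p(\xi)\big].
\]
For fixed $z'$, $\sigma_\beta(z',D)$ is a Fourier multiplier, and $|\partial_\xi^\gamma\sigma_\beta|\le C\eps\langle\xi\rangle^{-|\gamma|}p$.

\begin{lemma}\label{l:freeze}
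For $w\in C^V$, $|\beta|\le k$, $i\ge0$ and $z\in\R^n$,
\[
\big|\Delta_iT_\beta w(z)-\Delta_i\sigma_\beta(z',D)w(z)\big|\le C\eps\,2^{-i\alpha}m_i\|w\|_{C^V}.
\]
\end{lemma}

\begin{proof}
Write $p=\sum_jm_j^2b_j\varphi_j$ with $b_j=m_j^{-2}p\tilde\varphi_j$. For $b\in\{b_j,\varphi_j\}$ and $0\le l\le k+1$, consider kernels of the form
\begin{equation}\label{e:K}
K(x,y)=(\partial_n^l\check b)\big(x'-y',\,x_n-y_n+h_0(x')-h_0(y')\big)\prod_{\iota=1}^l\big(h_\iota(x')-h_\iota(y')\big),
\end{equation}
where $\|\nabla h_0\|_{C^\alpha}\le1/4$ and $\|\nabla h_\iota\|_{C^\alpha}\le1$. Let $K^{z'}(x-y)$ be the convolution kernel obtained by replacing each $h_\iota(x')-h_\iota(y')$, $\iota\ge0$, by $\nabla h_\iota(z')\cdot(x'-y')$.

The kernel of $\Phi^*b(D)(\Phi^*)^{-1}$ is \eqref{e:K} with $l=0$ and $h_0=h$. Commuting with $\partial_{x'}$ applies $\partial_{x'}+\partial_{y'}$ to the kernel. The operator $T_0$ is obtained by replacing $h$ by $sh$, differentiating in $s$ and integrating over $(0,1)$. In both cases at least one factor $h_\iota$ appears, and it is a derivative of $h$ of order at most $k$.

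Therefore $T_\beta$ is a finite linear combination of series $\sum_jm_j^2R_jQ_j$, with coefficients $O(\eps)$ and integrated in $s$ if $\beta=0$. Here $R_j$ and $Q_j$ have kernels \eqref{e:K} with $b=b_j$ and $b=\varphi_j$. The same combination of the series $\sum_jm_j^2R_j^{z'}Q_j^{z'}$ equals $\sigma_\beta(z',D)$. It suffices to compare one such pair of series, with $\|w\|_{C^V}=1$.

Let $\Theta_j(x)=2^{jn}(1+2^j|x|)^{-n-4}$. The kernels are symmetric, because $\check b$ is even, and they are bounded by $C\Theta_j(x-y)$. We have
\[
|h_\iota(x')-h_\iota(y')-\nabla h_\iota(x')\cdot(x'-y')|\le|x'-y'|^{1+\alpha},
\]
and the $y'$-gradient of the expression on the left is at most $|x'-y'|^\alpha$. So the difference $\tilde K(x,y)=K(x,y)-K^{x'}(x-y)$ satisfies
\begin{equation}\label{e:Kdiff}
|\tilde K(x,y)|+2^{-j}|\nabla_y\tilde K(x,y)|\le C2^{-j\alpha}\Theta_j(x-y),\qquad
|K^{x'}-K^{z'}|\le C|x'-z'|^\alpha\Theta_j.
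\end{equation}
Integrating first in $y_n$ shows that $\int K(x,y)\,dy=\int K^{z'}$, and that this value is $0$ for $j\ge2$. The spectrum of $K^{z'}$ does not meet $\supp\varphi_i$ when $|i-j|>5$.

Subtracting $w(x)$ under the integral and using \eqref{e:m}, we get
\begin{equation}\label{e:Qw}
|Q_jw|+|Q_j^{z'}w|\le\frac C{m_j},\qquad
|Q_jw(x)-Q_j^{z'}w(x)|\le\frac{C2^{-j\alpha}}{m_j}\,(1+2^j|x-z|).
\end{equation}
Let $\theta=\check\varphi_i(z-\cdot)$. By symmetry, $\Delta_iR_jQ_jw(z)=\int R_j\theta\cdot Q_jw$, and likewise for the frozen operators.

Suppose first that $|i-j|>5$. The frozen term vanishes, and $R_j\theta(x)=\int\tilde K(x,y)\theta(y)\,dy$. If $j>i$, subtract $\theta(x)$ under the integral. If $j<i$, write $\theta$ as $2^{-i}$ times a divergence and integrate by parts. In both cases \eqref{e:Kdiff} gives $\|R_j\theta\|_1\le C2^{-j\alpha}2^{-|i-j|}$. By \eqref{e:Qw} and \eqref{e:m}, these terms contribute at most
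\[
C\sum_jm_j2^{-j\alpha}2^{-|i-j|}\le C2^{-i\alpha}m_i.
\]

Suppose now that $|i-j|\le5$. Then $|R_j\theta(x)|\le C\Theta_j(x-z)$ and
\[
|R_j\theta(x)-R_j^{z'}\theta(x)|\le C2^{-j\alpha}(1+2^j|x-z|)\,\Theta_j(x-z).
\]
Together with \eqref{e:Qw}, this shows that each of these terms differs from its frozen version by at most $C2^{-i\alpha}m_i$.
\end{proof}

\begin{lemma}\label{l:comm}
Let $T=P$ or $T=T_\beta$, and let $\zeta\in C_c^\infty(\R^n)$. Then
\[
\|[T,\zeta]w\|_{\Lambda^\alpha_{1/V}}\le C\|\zeta\|_{C^2}\|w\|_{C^V}.
\]
\end{lemma}

\begin{proof}
Normalize both norms to be $1$. Let $\sigma(z',\xi)$ be the frozen symbol of $T$. The kernel of $\Delta_i\sigma(z',D)$ is bounded by $Cm_i^2\Theta_i$, and it has vanishing moments if $i\ge1$. Apply it to
\[
(\zeta-\zeta(z))w=(\zeta-\zeta(z))(w-w(z))+w(z)(\zeta-\zeta(z)).
\]
The result at $z$ is at most $Cm_i^2(2^{-i}/m_i+2^{-2i})\le C2^{-i}m_i$. Using Lemma \ref{l:freeze} for $\zeta w$ and for $w$, we get
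\[
\Delta_iT(\zeta w)=\zeta\,\Delta_iTw+O(2^{-i\alpha}m_i).
\]

Lemma \ref{l:freeze} also gives $\|\Delta_jTw\|_\infty\le Cm_j$. Thus $\|[\Delta_i,\zeta]\Delta_jTw\|_\infty$ is at most $C2^{-i}m_j$ for $|i-j|\le3$. For $|i-j|>3$ it is at most $C2^{-2\max(i,j)}m_j$, because only frequencies of $\zeta$ of size $\gtrsim2^{\max(i,j)}$ contribute. Summing over $j$ gives $\zeta\Delta_iTw=\Delta_i(\zeta Tw)+O(2^{-i}m_i)$.
\end{proof}

Consider functions $U$ vanishing for $x_n<0$ that have the form
\[
U=E^+A+v,\qquad A(x',t)=a(x')W_{e(x')}(t).
\]
For such $U$, and for distributions $F$, define
\begin{gather*}
N(U)=\|a\|_{C^{k,\alpha}}+\sum_{|\gamma|\le k}\|\dt{\gamma}v\|_{\Lambda_V^\alpha},\qquad
M(U)=\sum_{|\gamma|\le k}\|\dt{\gamma}U\|_{C^V},\\
\|F\|_Y=\sum_{|\gamma|\le k}\|\dt{\gamma}F\|_{\Lambda^\alpha_{1/V}}.
\end{gather*}
By Lemmas \ref{l:W}(b) and \ref{l:E}, $M(U)\le CN(U)$. By Lemmas \ref{l:W}(c) and \ref{l:E}(a),
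\begin{equation}\label{e:a}
\|a\|_\infty\le Cm_j\|\Delta_jU\|_\infty+C2^{-j\alpha}N(U),\qquad j\ge1.
\end{equation}
In particular, $a$ is determined by $U$ when $N(U)<\infty$.

\begin{proposition}\label{p:apriori}
There is $\eps>0$, depending only on $n,k,\alpha$ and the $C_\gamma$, with the following property. If $N(U)<\infty$ and $PU=F$ in $\R^n_+$, then $N(U)\le C\|F\|_Y$.
\end{proposition}

\begin{proof}
Write $N=N(U)$, and put
\[
A_0=aW_{e_n},\qquad U_0=E^+A_0+v,\qquad B=p(e(x')D_t)A-p(e_nD_t)A_0.
\]
By Lemma \ref{l:W}(b), both terms of $B$ equal $a(x')$ for $t>0$. So $B$ is supported in $t\le0$. Since $\|e-e_n\|_{C^{k,\alpha}}\le\eps$, the same lemma gives
\[
\|A-A_0\|_{C^{k,\alpha}(C^V)}+\|B\|_{C^{k,\alpha}(\Lambda^0_{1/V})}\le C\eps N.
\]
We claim that
\[
F_1:=PU-p(D)U_0-E^-B=T_0U+p(D)E^+(A-A_0)-E^-B
\]
satisfies $\|F_1\|_Y\le C\eps N$.

Fix $|\gamma|\le k$, $i\ge0$ and a point $z$. Write $\equiv$ for equality at $z$ up to an error $O(\eps N2^{-i\alpha}m_i)$. By Leibniz' rule, Lemma \ref{l:freeze} and Lemma \ref{l:E}(a),
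\begin{align*}
\Delta_i\dt{\gamma}T_0U
&=\sum_{\beta\le\gamma}\binom\gamma\beta\Delta_iT_\beta\dt{\gamma-\beta}U
\equiv\sum_{\beta\le\gamma}\binom\gamma\beta\Delta_i\sigma_\beta(z',D)\dt{\gamma-\beta}U\\
&\equiv\sum_{\beta\le\gamma}\binom\gamma\beta\Delta_i^t\sigma_\beta(z',0,D_t)\dt{\gamma-\beta}A
=\Delta_i^t\dt{\gamma}\big[\big(p(e(x')D_t)-p(e_nD_t)\big)A\big].
\end{align*}
In the third step, the contribution of $v$ is part of the error. Lemma \ref{l:E}(a) also gives
\[
\Delta_i\dt{\gamma}p(D)E^+(A-A_0)\equiv\Delta_i^t\dt{\gamma}p(e_nD_t)(A-A_0),\qquad
\Delta_i\dt{\gamma}E^-B\equiv\Delta_i^t\dt{\gamma}B.
\]
The three right sides cancel in $\Delta_i\dt{\gamma}F_1$, which proves the claim.

Since $E^-B$ vanishes in $\R^n_+$, we have $p(D)\dt{\gamma}U_0=\dt{\gamma}(F-F_1)$ there. Apply Lemma \ref{l:half} to
\[
\dt{\gamma}U_0=E^+\big((\dt{\gamma}a)W_{e_n}\big)+\dt{\gamma}v.
\]
By \eqref{e:a} with $h=0$ and $k=0$, the coefficient supplied by that lemma is $\dt{\gamma}a$. Summing over $\gamma$ gives $N\le C\|F\|_Y+C\eps N$. Take $\eps$ small.
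\end{proof}

We also need an interpolation inequality: for some $L$ and all $0<\delta<1$,
\begin{equation}\label{e:interp}
M(U)\le\delta N(U)+C\delta^{-L}\|U\|_2.
\end{equation}
Indeed, $m_j\|\Delta_jU\|_\infty\le C2^{j(n+1)}\|U\|_2$. So by \eqref{e:a}, $\|a\|_\infty$ satisfies an inequality of the form \eqref{e:interp}. By interpolation of H\"older norms, so does $\|a\|_{C^{k,\alpha/2}}$. This norm controls $M(E^+A)$, by Lemma \ref{l:E}(b) with exponent $\alpha/2$. Finally, by Lemma \ref{l:E}(c), for every $J\ge1$ and some $L_0$,
\[
M(v)\le C2^{-J\alpha}N(U)+C2^{JL_0}\big(\|U\|_2+M(E^+A)\big).
\]
Choose $2^{-J\alpha}$ to be a small multiple of $\delta$. Then use the bound for $M(E^+A)$ with a sufficiently high power of $\delta$.

\subsection{Proof of Theorem \ref{t:1}}

Extend $f$ to $\R^n$, and put $\cF=\|f\|_{\Lambda^{k+\alpha}_{1/V}}$. Dilate by a large factor that depends only on $\Omega$ and on the $\eps$ of Proposition \ref{p:apriori}, and renormalize $\psi$. This preserves \eqref{e:A} and changes the norms by bounded factors. After multiplying $h$ by a cutoff, we may assume that in the chart under consideration
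\[
\Omega\cap B_8=\{x_n>h(x')\}\cap B_8,\qquad \|\nabla h\|_{C^{k,\alpha}(\R^{n-1})}\le\eps,\qquad |h|\le1,
\]
with $h$ compactly supported. Put $U=\Phi^*u$. In Steps 1--3 we assume that $\Omega$, $h$ and $f$ are smooth. The final constants will depend on $\Omega$ only through its diameter.

\medskip\noindent\textbf{Step 1: $N(\zeta U)<\infty$ for every $\zeta\in C_c^\infty(B_4)$.}
In the coordinates $(x',t)$ we have $d_\Omega=t\vartheta$ near the boundary, where $\vartheta$ is smooth and $\vartheta(x',0)=1/|e(x')|$. If $y$ is the nearest boundary point, then
\[
V_{\nu(y)}(d_\Omega)=V_{\nu(y)/\vartheta}(t),
\]
and $\nu(y)/\vartheta$ is a smooth function equal to $e(x')$ at $t=0$. By Theorem \ref{t:2} and Lemma \ref{l:W}(d),
\[
\zeta U=A+R,\qquad A=a(x')W_{e(x')}(t),\quad a\in C_c^\infty,\quad R=O_*(t^\alpha V).
\]
Away from $t=0$ all derivatives of $R$ are bounded. By \eqref{e:m}, the second differences of $\dt{\gamma}R$ with step $y$ are $O(|y|^\alpha V(|y|))$. So $\dt{\gamma}R\in\Lambda_V^\alpha$. Since $A$ is smooth in $x'$, \eqref{e:abel} shows that $A-E^+A$ is smooth with bounded derivatives. This proves the claim.

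\medskip\noindent\textbf{Step 2: localization.}
Let $\rho_i=3-2^{-i}$. Choose $\zeta_i\in C_c^\infty(B_{(\rho_i+\rho_{i+1})/2})$ equal to $1$ on $B_{\rho_i}$, with $|\partial^\gamma\zeta_i|\le C2^{i|\gamma|}$. Put $U^i=\zeta_iU$. Then
\[
PU^i=\zeta_iPU^{i+1}+[P,\zeta_i]U^{i+1}.
\]
Below, $L$ denotes exponents that do not depend on $i$. Leibniz' rule and Lemma \ref{l:comm} give
\[
\|[P,\zeta_i]U^{i+1}\|_Y\le C2^{iL}M(U^{i+1}).
\]

The function $u-(\Phi^*)^{-1}U^{i+1}$ vanishes within distance $c2^{-i}$ of the support of $(\Phi^*)^{-1}\zeta_i$. Let $\tilde\zeta_i$ be a smooth cutoff at scale $2^{-i}$, equal to $1$ on that support and supported within distance $c2^{-i-1}$ of it. In $\R^n_+$ we have $\zeta_iPU^{i+1}=\zeta_i\Phi^*g_i$, where
\[
g_i=f+(p-\psi)(D)u-\tilde\zeta_i\,p(D)\big(u-(\Phi^*)^{-1}U^{i+1}\big).
\]
The kernel of $p(D)$ is smooth and rapidly decreasing off the origin, with polynomial bounds near it. So \eqref{e:energy} gives $\|g_i\|_{\Lambda^{k+\alpha}_{1/V}}\le C2^{iL}\cF$.

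For $|\gamma|\le k$, $\dt{\gamma}(\zeta_i\Phi^*g_i)$ is a sum of terms $\Phi^*\partial^\beta g_i$, $|\beta|\le k$, multiplied by Lipschitz functions of norm at most $C2^{iL}$. By \eqref{e:lip}, $\|\zeta_i\Phi^*g_i\|_Y\le C2^{iL}\cF$. Proposition \ref{p:apriori} now gives
\begin{equation}\label{e:iter}
N(U^i)\le C2^{iL}\big(\cF+M(U^{i+1})\big).
\end{equation}

Insert this into \eqref{e:interp}, with $\delta$ a small multiple of $2^{-iL}$. For every $\theta\in(0,1)$ we obtain
\[
M(U^i)\le\theta M(U^{i+1})+C_\theta2^{iL'}\cF,
\]
where $L'$ does not depend on $\theta$. By Step 1, after increasing $L'$, we have $M(U^i)=O(2^{iL'})$ with a constant depending on $u$. Take $\theta=2^{-L'-1}$ and iterate. This gives $M(U^1)\le C\cF$, and then $N(U^0)\le C\cF$ by \eqref{e:iter}.

\medskip\noindent\textbf{Step 3: the quotient.}
Write $U^0=E^+A+v$ with $A=aW_{e(x')}$. Then
\[
U^0-aV_{e(x')}=v-(A-E^+A)+a\,(W_{e(x')}-V_{e(x')}).
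\]
By Lemmas \ref{l:E} and \ref{l:W}(d), the $x'$-derivatives of order at most $k$ of the right side have $\cR$-norm at most $C\cF$. On $\Sigma_t$, the same derivatives of $1/V_{e(x')}(x_n)$ are bounded by $C/V(t)$, and their $C^\alpha$ seminorms by $Ct^{-\alpha}/V(t)$. Hence, for $|\gamma|\le k$ and $0<t\le1$,
\[
t^{-\alpha}\Big\|\dt{\gamma}\Big(\frac{U^0}{V_e}-a\Big)\Big\|_{L^\infty(\Sigma_t)}+\Big[\dt{\gamma}\Big(\frac{U^0}{V_e}-a\Big)\Big]_{C^\alpha(\Sigma_t)}\le C\cF.
\]
These bounds imply a $C^\alpha$ bound up to $t=0$. Since $U^0=U$ in $B_2$, we have shown that
\begin{equation}\label{e:final}
\|U\|_{C^V(B_2)}+\sum_{|\gamma|\le k}\|\dt{\gamma}q\|_{C^\alpha(\{|x'|<1,\ 0<t<1\})}\le C\cF.
\end{equation}

\medskip\noindent\textbf{Step 4: general data.}
Take a $C^{k+1,\alpha}$ defining function of $\Omega$ that equals $x_n-h(x')$ near $\overline{B_8}$, and mollify it. This gives smooth sets $\Omega_i\to\Omega$, whose graph functions $h_i$ in $B_8$ are mollifications of $h$. In particular $\|\nabla h_i\|_{C^{k,\alpha}}\le\eps$. Let $u_i$ solve \eqref{e:pde1} in $\Omega_i$ with right side $f_i=\chi(2^{-i}D)f$. The $f_i$ are bounded by $C\cF$ in $\Lambda^{k+\alpha}_{1/V}$ and converge to $f$ in $\Lambda^{\alpha/2}_{1/V}$.

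By \eqref{e:energy}, the $u_i$ are bounded in $\cH$. Every weak limit lies in $\cH_\Omega$ and solves \eqref{e:pde1}, so it equals $u$. The estimate \eqref{e:final} holds uniformly for the $u_i$. By the Arzel\`a--Ascoli theorem it holds for $u$.

It remains to consider the interior. Put $g=f+(p-\psi)(D)u$. Then
\[
u=p(D)^{-1}g+p(D)^{-1}\big(p(D)u-g\big).
\]
The first term has norm at most $C\cF$ in $\Lambda_V^\alpha\subset C^V\cap C^\alpha$. The distribution $p(D)u-g$ vanishes in $\Omega$, and the kernel of $p(D)^{-1}$ is smooth and rapidly decreasing off the origin. So each derivative of the second term is bounded by $C\cF$ on a given compact subset of $\Omega$. Together with \eqref{e:final}, this bounds $\|u\|_{C^V(\R^n)}$. Undoing the dilation proves Theorem \ref{t:1}. \qed

\begin{proof}[Proof of Theorem \ref{t:A}]
By \eqref{e:bern}, the constants in Theorem \ref{t:1} do not depend on $\phi$. We only have to replace $V_{e(x')}(t)=V(t\vartheta_0)$ by $V(d_\Omega)=V(t\vartheta)$. Here
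\[
\vartheta_0=\frac1{|e(x')|},\qquad \vartheta=\frac{d_\Omega(x',h(x')+t)}t.
\]

We claim that $\vartheta$ is $C^{k,\alpha}$ up to $t=0$, where it equals $\vartheta_0$. For $k\ge1$ this holds because $d_\Omega$ is $C^{k+1,\alpha}$ near the boundary. For $k=0$, $\nabla d_\Omega$ is a.e.\ the normal at a nearest boundary point. Hence $\partial_t(t\vartheta)=\vartheta_0+O(t^\alpha)$ and $\nabla_{x'}(t\vartheta)=O(t^\alpha)$. This gives $\vartheta=\vartheta_0+O(t^\alpha)$ and $|\nabla\vartheta|\le Ct^{\alpha-1}$, and the claim follows.

Now
\[
V(t\vartheta)-V(t\vartheta_0)=(\vartheta-\vartheta_0)\int_0^1tV'\big(t\vartheta_0+\theta t(\vartheta-\vartheta_0)\big)\,d\theta.
\]
By Lemma \ref{l:W}(d), the $x'$-derivatives of order at most $k$ of this difference satisfy the bounds defining $\cR$ in the chart. As in Step 3, the same derivatives of $V(d_\Omega)/V_{e(x')}(t)$ are $C^\alpha$ up to $t=0$. This ratio is also bounded below. This proves the estimate in charts, and setting $t=0$ gives the estimate on $\partial\Omega$.

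On compact subsets of $\Omega$, $u$ is bounded in $C^\alpha$ by Step 4, and $V(d_\Omega)$ is Lipschitz and bounded below, uniformly in $\phi$. A covering argument completes the proof.
\end{proof}

\end{document}
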